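\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\1{\mathbf 1}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\fe{\mathfrak e}
\newcommand\tF{\widetilde{\mathcal F}}
\newcommand\av[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Kin}{Kin}
\DeclareMathOperator{\supp}{supp}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
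\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Almost sure thermodynamic limit for disordered Coulomb systems]{The almost sure thermodynamic limit for disordered quantum Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum electrons in the Coulomb field of point nuclei whose positions and charges are stationary and ergodic. Without any moment assumption, we prove that the free energy per unit volume converges almost surely to a constant in $(-\infty,+\infty]$. This settles a conjecture of Blanc and Lewin. The limit is finite if and only if an explicit local energy $Y$ of the nuclei is integrable, and it holds in $L^q$ if and only if $Y\in L^q$. In terms of inverse nearest-neighbor distances, the sharp moment exponent is $7q/5$. The neutral canonical ensemble has the same limit.
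\end{abstract}

\maketitle

\section{Introduction}

The free energy of a piece of matter should be asymptotically proportional to its volume. For Coulomb systems, a lower bound of this order is the stability of matter of Dyson--Lenard~\cite{DL} and Lieb--Thirring~\cite{LT}. Convergence also requires screening. It was proved by Lieb and Lebowitz~\cite{LL} for rotation-invariant systems and by Fefferman~\cite{Fef} for a periodic crystal. Hainzl, Lewin and Solovej~\cite{HLS1,HLS2} later treated both situations by one method, based on the Graf--Schenker inequality~\cite{GS}.

When the nuclei are random, so is the free energy $\cF(\omega,D)$ in a domain $D$, and one expects that
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\frac{\cF(\omega,D_n)}{|D_n|}=f\qquad\text{for almost every }\omega,
\end{equation}
with a deterministic $f$. Thermodynamic limits with disorder have been studied for Thomas--Fermi-type models~\cite{BLL}, for short-range many-body systems~\cite{Ven} and for the reduced Hartree--Fock model with Yukawa interaction~\cite{CLL}. For the many-body Coulomb problem, the best result we know is that of Blanc and Lewin~\cite{BL}. Let $X_1$ be the sum, over the nuclei of a unit cell, of the inverse distance to the nearest other nucleus. Assuming $X_1\in L^p$ with $p\geq2$, they proved convergence in $L^q$ for $q=1$ and for $1\leq q<p/2$. For domains which do not drift away too fast, they also identified the almost sure lower limit in~\eqref{eq:intro}, and conjectured that it is a limit. They pointed out that the condition $p\geq2$ should not be optimal, and that $p=1$ is necessary for equal charges.

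We prove~\eqref{eq:intro} for every stationary ergodic configuration, allowing $f=+\infty$. We also find an explicit local random variable $Y$ such that
\[
f<\infty\iff Y\in L^1,\qquad\qquad \text{the limit holds in }L^q\iff Y\in L^q .
\]
It follows that $X_1\in L^{7/5}$ is enough for a finite limit, and that $7/5$ cannot be lowered. In particular, $X_1\in L^1$ is not enough. For a lattice with independent Gaussian displacements, the range $q<3/2$ of~\cite{BL} becomes the optimal range $q<3$. Finally, \cite{Fef,HLS2,BL} work in the grand canonical ensemble, and we show that the neutral canonical ensemble has the same limit.

The main new ingredient is an upper bound on $\cF(\omega,D)$ which is valid for each $\omega$ and is asymptotically exact. The proof does not use the convergence theorems just quoted, but it borrows several ideas. The lower bound uses the sliding method of Conlon, Lieb and Yau~\cite{CLY}, with an average over many length scales in the spirit of~\cite{Fef,Gregg}. In the upper bound, the interaction between neutral cubes is estimated cube by cube, as in the screening constructions for classical Coulomb gases~\cite{SS,AS}. The gaps between cubes are filled with a quasi-free state due to Lewin, Lieb and Seiringer~\cite{LLS}, who also had to merge states with overlapping supports. Such auxiliary fluids have been used for jellium in~\cite{LLS2,Csi}.

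The results are stated in Section~\ref{sec:main}. Section~\ref{sec:nuclei} compares $Y$ with $X_1$, and Sections~\ref{sec:proof} and~\ref{sec:can} contain the proofs of convergence.

\section{Main results}\label{sec:main}

\subsection{The random nuclei and their local energy}
We use the setting of~\cite{BL}. A lattice $\mathscr L\subset\R^3$, with bounded fundamental domain $W$, acts ergodically on a probability space $(\Omega,\bP)$ by measure-preserving maps $\tau_k$. The nuclei form a nonempty, locally finite random set $\cK(\omega)$ of distinct points $R$, with charges $z_R\in(0,\bar Z]$. We assume that
\[
\cK(\tau_k\omega)=\cK(\omega)-k,\qquad k\in\mathscr L,
\]
the charges being carried along. Sums over $R$ always run over nuclei. We write $Z(A)=\sum_{R\in A}z_R$ for the charge in a set $A$, and $\delta_R$ for the distance from $R$ to the nearest other nucleus. The variables used in~\cite{BL} are
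\[
X_0=\#(\cK\cap W),\qquad X_1=\sum_{R\in W}\frac1{\delta_R}.
\]

Let $B(x,t)$ denote an open ball, and $B_t=B(0,t)$. We define the \emph{screening length}
\begin{equation}\label{eq:r}
r(x):=\sup\big\{t\in(0,1]\ :\ t^3Z(B(x,t))\leq1\big\},\qquad r_R:=r(R),
\end{equation}
by analogy with the critical radius of a Schr\"odinger operator~\cite{Shen}. This function is positive. It is $1$-Lipschitz, because $B(x',t-|x-x'|)\subset B(x,t)$. By definition,
\begin{equation}\label{eq:rprop}
Z\big(B(x,r(x))\big)\leq r(x)^{-3},\qquad\text{and}\qquad Z\big(\overline B(x,r(x))\big)\geq r(x)^{-3}\quad\text{if }r(x)<1 .
\end{equation}
The \emph{local energy} is the finite random variable
\begin{equation}\label{eq:Y}
\boxed{Y:=\sum_{R\in W}y_R,\qquad y_R:=\frac{z_R}{r_R^4}+\sum_{0<|R'-R|<r_R}\frac{z_Rz_{R'}}{|R-R'|}.}
\end{equation}
For nuclei of uniform density $n\gg1$, $r\sim n^{-1/6}$ is the Thomas--Fermi length and $r^{-4}\sim n^{2/3}$ is the Fermi energy. The first term of $y_R$ is thus the kinetic cost of screening, and the second is the repulsion which is left unscreened.

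\subsection{The free energy of the electrons}
For a bounded open set $D$, let
\[
H(\omega,D,N)=\sum_{i=1}^N\Big(-\Delta_{x_i}-\sum_{R\in D}\frac{z_R}{|x_i-R|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}+\frac12\sum_{\substack{R,R'\in D\\R\neq R'}}\frac{z_Rz_{R'}}{|R-R'|}
\]
act on $\bigwedge^NL^2(D)$, with Dirichlet boundary conditions. For $T>0$ and $\mu\in\R$, the canonical and grand canonical free energies are
\begin{align*}
\cF_T(\omega,D,N)&=-T\log\tr e^{-H(\omega,D,N)/T},\\
\cF_{T,\mu}(\omega,D)&=-T\log\sum_{N\geq0}\tr e^{-(H(\omega,D,N)-\mu N)/T}.
\end{align*}
At $T=0$ they are $\inf\sigma(H(\omega,D,N))$ and $\inf_N\big(\cF_0(\omega,D,N)-\mu N\big)$.

\subsection{The thermodynamic limit}
Put $\partial_\ell D=\{x:{\rm d}(x,\partial D)\leq\ell\}$.

\begin{definition}[Regular sequences]\label{def:reg}
A bounded open set $D$ is \emph{$\epsilon$-thick} if, for all $x\in D$ and $0<t\leq1$, the set $D\cap B(x,t)$ contains a ball of radius $\epsilon t$. A sequence $(D_n)$ of nonempty sets is \emph{regular} if they are all $\epsilon$-thick for one $\epsilon>0$, and if $|\partial_\ell D_n|/|D_n|\to0$ for every $\ell>0$. It is \emph{centered} if $D_n\subset B_{c|D_n|^{1/3}}$ for some $c$ and all $n$.
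\end{definition}

The sequences considered in~\cite{BL} are regular: their cone property gives thickness, and Fisher's boundary condition gives the second requirement. Centering is the condition under which~\eqref{eq:intro} was conjectured there.

\begin{theorem}[Thermodynamic limit]\label{thm:main}
Let $T\geq0$ and $\mu\in\R$. There is a constant $f(T,\mu)\in(-\infty,+\infty]$ with the following properties.

\smallskip\noindent$(i)$ On an event of probability one we have, for all centered regular sequences,
\begin{equation}\label{eq:limit}
\boxed{\lim_{n\to\infty}\frac{\cF_{T,\mu}(\omega,D_n)}{|D_n|}=f(T,\mu).}
\end{equation}
For any regular sequence, the limit holds in probability.

\smallskip\noindent$(ii)$ The constant $f(T,\mu)$ is finite if and only if $\bE Y<\infty$. In that case $f(T,\mu)=f(T,0)-\mu Z_{\rm av}$, where $Z_{\rm av}=\bE Z(W)/|W|$.

\smallskip\noindent$(iii)$ Let $1\leq q<\infty$ and let $(D_n)$ be regular. If $Y\in L^q(\Omega)$, then~\eqref{eq:limit} holds in $L^q(\Omega)$. Otherwise $\cF_{T,\mu}(\cdot,D_n)\notin L^q(\Omega)$ for all large $n$.
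\end{theorem}

\begin{theorem}[The sharp condition on $X_1$]\label{thm:75}
Let $1\leq q<\infty$. If $X_1\in L^{7q/5}(\Omega)$, then $Y\in L^q(\Omega)$. On the other hand, there is a configuration of unit charges, i.i.d.\ from cell to cell, such that $X_1\in L^p(\Omega)$ for all $p<7q/5$ and $Y\notin L^q(\Omega)$.
\end{theorem}

Hence $X_1\in L^p$ with $7/5\leq p<\infty$ gives a finite limit, almost surely and in $L^{5p/7}$. For $p<7/5$, the free energy per unit volume may tend to $+\infty$.

The trial states built for Theorem~\ref{thm:main} also give the following.

\begin{corollary}[Canonical ensemble]\label{cor:can}
Let $T\geq0$. Almost surely, for all centered regular sequences $(D_n)$ and all nonnegative integers $N_n=Z(D_n)+o(|D_n|^{2/3})$,
\[
\lim_{n\to\infty}\frac{\cF_T(\omega,D_n,N_n)}{|D_n|}=f(T,0).
\]
\end{corollary}

\begin{remark}
Some centering is needed for almost sure convergence. For Poisson nuclei of equal charges, $Y$ is unbounded, and so is the free energy of any large cube, by~\eqref{eq:coercive} below. Disjoint cubes are independent. A sequence which runs through sufficiently many disjoint cubes of each integer size therefore has upper limit $+\infty$ in~\eqref{eq:limit}, almost surely.
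\end{remark}

\section{Nearest-neighbor distances and i.i.d.\ examples}\label{sec:nuclei}

We denote by $M$ the Hardy--Littlewood maximal operator.

\begin{proof}[Proof of Theorem~\ref{thm:75}]
Let $\mathcal S$ be the set of nuclei in $W+\overline B_1$. Put $\delta'_R=\min(\delta_R,1)$ and $X=1+\sum_{R\in\mathcal S}1/\delta'_R$. The number of $R\in\mathcal S$ with $\delta_R\geq1$ is bounded, so $X\leq C+\sum_{|j|\leq C}X_1\circ\tau_j$. For the first assertion it suffices to prove that
\begin{equation}\label{eq:75}
Y\leq CX^{7/5}.
\end{equation}
Let $\nu$ be the sum of the uniform probability densities on the disjoint balls $B(R,\delta'_R/2)$, $R\in\mathcal S$. Then $\int\nu+\int\nu^{4/3}\leq CX$.

Fix $R\in W$ and $x\in B(R,\delta_R'/2)$. For $t\leq1$, let $n(t)$ be the number of nuclei $R'\neq R$ with $|R'-R|\leq t$. Such a nucleus has $\delta'_R,\delta'_{R'}\leq t$, so its ball lies in $B(x,2t)$. Therefore
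\[
n(t)\leq\int_{B(x,2t)}\nu\leq C\min\big\{t^3M\nu(x),\,(Xt)^{3/4}\big\}.
\]
If $r_R<1$, then $r_R^{-3}\leq\bar Z(1+n(r_R))$ by~\eqref{eq:rprop}. In all cases we obtain
\[
r_R^{-1}\leq CX^{1/5},\qquad r_R^{-2}\leq C\big(1+M\nu(x)^{1/3}\big).
\]
The layer cake formula and~\eqref{eq:rprop} also give
\[
\sum_{0<|R'-R|<r_R}\frac{z_{R'}}{|R-R'|}\leq\int_0^\infty\min\big\{Ct^3M\nu(x),r_R^{-3}\big\}\frac{dt}{t^2}\leq Cr_R^{-2}M\nu(x)^{1/3}.
\]
Thus $y_R\leq CX^{2/5}(1+M\nu(x)^{1/3})$. We average over $x$ and sum over $R$. The H\"older and maximal inequalities give $\int\nu(M\nu)^{1/3}\leq C\int\nu^{4/3}$, and~\eqref{eq:75} follows.

For the second assertion, take $\mathscr L=\Z^3$ and $W=[-1/2,1/2)^3$. Let $k_j\geq2$ be i.i.d.\ integers, with $\bP(k_j=k)$ proportional to $k^{-1-7q}$. Put unit charges at the points of
\[
j+(4k_j^2)^{-1}\{0,\dots,k_j-1\}^3,\qquad j\in\Z^3 .
\]
Then $X_1=4k_0^5$ belongs to $L^p$ for $p<7q/5$. The $k_0^3$ nuclei of $W$ form a set of diameter less than $1/k_0$, so each has $r_R\leq1/k_0$. Hence $Y\geq k_0^7$, which is not in $L^q$.
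\end{proof}

\begin{example}[Gaussian perturbations]
Let the nuclei be at $j+\xi_j$, $j\in\Z^3$, with i.i.d.\ isotropic Gaussian displacements $\xi_j$ and i.i.d.\ charges bounded away from zero. Then $f$ is finite, and~\eqref{eq:limit} holds in $L^q$ exactly when $q<3$.
\end{example}

Indeed, it is shown in~\cite[Section~3]{BL} that $X_0$ has all its moments and that $X_1\in L^p$ exactly when $p<3$. By~\eqref{eq:rprop} we have $Y\leq C\big((\#\mathcal S)^{7/3}+X_1\#\mathcal S\big)$, so $Y\in L^q$ for $q<3$. Conversely, $1/\delta_R\leq Cy_R$ when the charges are bounded below, so $Y\notin L^3$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After collecting some tools, we proceed as follows.

\smallskip\noindent$(a)$ We smear each nucleus over its screening length. This leads to a jellium with a random background, whose local norms are controlled by $Y$ (Steps~2 and~3).

\smallskip\noindent$(b)$ We introduce a minimization problem in a cube of side $L$, in which the charge imbalance at scale $L$ is penalized (Step~4).

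\smallskip\noindent$(c)$ We glue almost minimizers of this problem. The penalty pays for making each cube neutral and for the interaction between cubes. This gives an upper bound for every large $L$ (Step~5).

\smallskip\noindent$(d)$ The penalties at all dyadic scales add up to at most a multiple of the Coulomb energy. Their average over many scales is therefore negligible, which gives the matching lower bound (Step~6).

\smallskip
We fix $T,\mu$ and write $\cF(D)=\cF_{T,\mu}(\omega,D)$.

\subsection*{Step 1. Tools}
A \emph{state} $\Gamma$ is a density matrix on the fermionic Fock space which commutes with the particle number. We denote its one-body density matrix by $\gamma$, its density by $\rho$, its pair density by $\rho^{(2)}$ and its entropy by $S(\Gamma)\geq0$. We put $\Kin(\Gamma)=\tr(-\Delta)\gamma$. The state is \emph{admissible in} a bounded open set $O$ if it lives in $O$, with finite Dirichlet kinetic energy and finite Coulomb repulsion. It is \emph{admissible} if this holds for some $O$. For such a state and every $s>0$,
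\begin{equation}\label{eq:LT}
\Kin(\Gamma)\geq c\int\rho^{5/3},\qquad S(\Gamma)\leq s\Kin(\Gamma)+(4\pi s)^{-3/2}|O|.
\end{equation}
The first bound is the Lieb--Thirring inequality~\cite{LT}. The second follows from the Gibbs principle for free fermions and from $\tr e^{s\Delta_O}\leq(4\pi s)^{-3/2}|O|$.

We use localization in Fock space, see~\cite{DG,Lew} and the appendix of~\cite{HLS2}. Let $B$ be a contraction between one-body spaces. The state $\Gamma_B$ is obtained by lifting the isometry $u\mapsto Bu\oplus\sqrt{1-B^*B}\,u$ to Fock space and tracing out the second factor. Its $k$-body density matrices are $B^{\otimes k}\Gamma^{(k)}(B^*)^{\otimes k}$, and $(\Gamma_B)_{B'}=\Gamma_{B'B}$. If $B^*B+B'^*B'=1$, then $\Gamma_B$ and $\Gamma_{B'}$ are the marginals of an isometric copy of $\Gamma$. Subadditivity and the Araki--Lieb inequality~\cite{AL} then give
\begin{equation}\label{eq:AL}
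S(\Gamma_B)-S(\Gamma_{B'})\leq S(\Gamma)\leq S(\Gamma_B)+S(\Gamma_{B'}).
\end{equation}

For an even kernel $w$, let $\cC_w(g,g')=\iint w(x-y)g(x)g'(y)$ and $\cC_w(g)=\cC_w(g,g)$. The interaction energy of $\Gamma$ in a background $b$ is
\begin{equation}\label{eq:I}
I_w(\Gamma,b):=\frac12\iint w(x-y)\big(\rho^{(2)}(x,y)-\rho(x)\rho(y)\big)\,dx\,dy+\frac12\cC_w(\rho-b).
\end{equation}
It is affine in $\Gamma$. We omit $w$ when $w=1/|x|$, and recall that $\cC(g)=4\pi\|g\|_{\dot H^{-1}}^2\leq C\|g\|_{6/5}^2$. Suppose that $0\leq\widehat w\in L^1$. Then $2I_w+w(0)\int\rho$ is the expectation of the convex form $\cC_w$, evaluated at the empirical measure of the electrons minus $b$. By Jensen's inequality,
\begin{equation}\label{eq:pos}
I_w(\Gamma,b)\geq\frac12\cC_w(\rho-b)-\frac{w(0)}2\int\rho\geq-\frac{w(0)}2\int\rho .
\end{equation}
For $w_m(x)=e^{-m|x|}/|x|$ we have the Lieb--Oxford bound~\cite{LO}, uniformly in $m\geq0$:
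\begin{equation}\label{eq:LO}
I_{w_m}(\Gamma,b)\geq\frac12\cC_{w_m}(\rho-b)-C\int\rho^{4/3}.
\end{equation}
Here is a short proof, along the lines of~\cite{LNP}. With $g_{t,a}(x)=e^{-2t^2|x-a|^2}$,
\[
w_m(x-y)=c\int_0^\infty dt\,t^3e^{-m^2/4t^2}\int_{\R^3}da\,g_{t,a}(x)g_{t,a}(y).
\]
Put $n=\int g_{t,a}\rho\leq Ct^{-3}M\rho(a)$. The integral of $\rho^{(2)}-\rho\otimes\rho$ against $g_{t,a}\otimes g_{t,a}$ is at least $-\min(n^2,n)$, since $\rho^{(2)}\geq0$ and variances are nonnegative. Integrating in $t$ and $a$ gives $-C\int(M\rho)^{4/3}$, which proves~\eqref{eq:LO}.

\begin{lemma}[Coercivity]\label{lem:coer}
Let $\Gamma$ be admissible in $O$, let $b\in L^{6/5}$ and $0\leq U\in L^{5/2}(O)$. Let $\zeta$ be a function with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq1$. Put
\[
\cM(\Gamma,b)=\Kin(\Gamma)+\int\rho^{5/3}+|I(\Gamma,b)|+\cC(\rho-b).
\]
Then, with universal constants $c_0,C_0>0$ and with $C=C(T,\mu)$,
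\[
\Kin(\Gamma)-\int(U+\mu)\rho+I(\Gamma,b)-TS(\Gamma_\zeta)\geq c_0\cM(\Gamma,b)-C_0\int_OU^{5/2}-C|O| .
\]
\end{lemma}

\begin{proof}
Since $\Kin(\Gamma_\zeta)\leq2\Kin(\Gamma)+2\int\rho$, \eqref{eq:LT} gives $TS(\Gamma_\zeta)\leq\frac14\Kin(\Gamma)+\frac14\int\rho+C|O|$. By~\eqref{eq:LO}, $|I|+\cC(\rho-b)\leq3I+C\int\rho^{4/3}$. We conclude by the Lieb--Thirring and Young inequalities.
\end{proof}

\begin{lemma}[A state of given density~\cite{LLS}]\label{lem:fluid}
Let $0\leq\rho\in C_c^\infty(\R^3)$ with $\nabla\sqrt\rho\in L^2$. There is an admissible state of density $\rho$ such that $\rho^{(2)}\leq\rho\otimes\rho$ and
\[
\tr(-\Delta)\chi\gamma\chi\leq C\int_{\supp\chi}\big(\rho+\rho^{5/3}+|\nabla\sqrt\rho|^2\big)
\]
for every smooth real function $\chi$ with $|\chi|,|\nabla\chi|\leq1$.
\end{lemma}

\begin{proof}
We use the construction of~\cite[Theorem~3]{LLS}. Take a real $a\in C_c^\infty(1,2)$ with $\int a^2=1$. Let $\Pi_t=\1(-\Delta\leq(6\pi^2t)^{2/3})$, which has constant density $t$, and put
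\[
\gamma=\int_0^\infty a(t/\rho)\,\Pi_t\,a(t/\rho)\,\frac{dt}t .
\]
Then $0\leq\gamma\leq1$, and $\gamma$ has density $\rho$. For real $g$ we have $\tr(-\Delta)g\Pi_tg=t\int|\nabla g|^2+ct^{5/3}\int g^2$. Taking $g=\chi a(t/\rho)$ and integrating in $t$ gives the estimate. The quasi-free state associated with $\gamma$ has $\rho^{(2)}(x,y)=\rho(x)\rho(y)-|\gamma(x,y)|^2$.
\end{proof}

A function $g(\omega,x)$ is \emph{stationary} if $g(\tau_k\omega,x)=g(\omega,x+k)$ for $k\in\mathscr L$. Its mean is $\av g=|W|^{-1}\bE\int_Wg$. When $\av{|g|}<\infty$, Wiener's ergodic theorem~\cite{Kre} says that the averages of $g$ over growing concentric balls converge to $\av g$, almost surely and in $L^1$.

\begin{lemma}[Ergodic averages]\label{lem:erg}
Let $g$ be stationary with $\av{|g|}<\infty$. For every regular sequence and every $\ell>0$,
\[
\frac1{|D_n|}\int_{D_n}g\to\av g,\qquad\frac1{|D_n|}\int_{\partial_\ell D_n}|g|\to0\qquad\text{in }L^1(\Omega).
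\]
On an event of probability one, both limits hold for all centered regular sequences.
\end{lemma}

\begin{proof}
For an integer $k\geq1$, let $g_k(x)$ be the average of $g$ over $B(x,k)$. We have
\begin{align*}
\int_{\partial_\ell D}|g|&\leq k|\partial_\ell D|+\int_{\partial_\ell D}|g|\1(|g|>k),\\
\Big|\int_D(g-\av g)\Big|&\leq\int_{\partial_kD}|g|+\int_D|g_k-\av g| .
\end{align*}
In each line the last integrand $h_k$ is stationary, and $\av{h_k}\to0$ as $k\to\infty$. Covering with cells shows that the last integral has expectation at most $C|D_n|\av{h_k}$ for large $n$. For a centered sequence we enlarge its domain to $B_{2c|D_n|^{1/3}}$ instead, and Wiener's theorem bounds it almost surely by $C|D_n|(\av{h_k}+o(1))$. Let $n\to\infty$ and then $k\to\infty$, first in the first line and then in the second.
\end{proof}

\subsection*{Step 2. Smearing the nuclei}
This step is deterministic and applies to any locally finite configuration. Fix a radial probability density $\phi$ with $\sqrt\phi\in C_c^\infty(B_1)$. By translation and dilation, it gives a probability density attached to any ball. Let $\phi_R$ be the one attached to $B(R,\sigma r_R)$. We take $\sigma=1/4$, except in the proof of~\eqref{eq:coercive}, where $\sigma$ is smaller. By Newton's theorem,
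\[
0\leq U_R(x):=\frac1{|x-R|}-\phi_R*\frac1{|\cdot|}(x)\leq\frac{\1(|x-R|<\sigma r_R)}{|x-R|}.
\]
Similarly, $k_{RR'}:=|R-R'|^{-1}-\cC(\phi_R,\phi_{R'})$ lies between $0$ and $|R-R'|^{-1}$. It vanishes unless $|R-R'|<(r_R+r_{R'})/4$, which implies $|R-R'|<r_R$. We set
\begin{gather*}
b_D=\sum_{R\in D}z_R\phi_R,\qquad U_D=\sum_{R\in D}z_RU_R,\\
c_D=\frac12\sum_{\substack{R,R'\in D\\R\neq R'}}z_Rz_{R'}k_{RR'}-\frac12\sum_{R\in D}z_R^2\,\cC(\phi_R),
\end{gather*}
and $b=b_{\R^3}$, $U=U_{\R^3}$. The Gibbs variational principle takes the form
\begin{equation}\label{eq:var}
\cF(D)=c_D+\tF(D),\qquad\tF(D):=\inf_{\Gamma\text{ admissible in }D}\cE_D(\Gamma),
\end{equation}
where
\[
\cE_D(\Gamma):=\Kin(\Gamma)-\int(U_D+\mu)\rho+I(\Gamma,b_D)-TS(\Gamma).
\]
Since $z_R\leq r_R^{-3}$, we have $z_R^2\cC(\phi_R)\leq Cy_R$. Hence $|c_D|\leq C\sum_{R\in D}y_R$.

\begin{lemma}[Local estimates]\label{lem:local}
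Let the sums below run over any finite set of nuclei, and put $\Lambda=\sum z_Rr_R^{-4}$. Then
\begin{equation}\label{eq:U}
\int\Big(\sum z_RU_R\Big)^{5/2}\leq C\sigma^{1/2}\Lambda
\end{equation}
with a universal $C$. Now let $\sigma=1/4$, and let $\widetilde\phi_R$ be attached to a ball contained in $B(R,r_R/4)$, of radius at least $\epsilon r_R/4$. Then $\widetilde b=\sum z_R\widetilde\phi_R$ satisfies
\begin{equation}\label{eq:b}
\int\Big(\widetilde b+\widetilde b^{5/3}+\big|\nabla\widetilde b^{1/2}\big|^2\Big)+\cC\Big(\sum z_R(\widetilde\phi_R-\phi_R)\Big)\leq C_\epsilon\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal B_R=B(R,r_R/4)$. If $x\in\mathcal B_R$, then $\frac34r_R\leq r(x)\leq\frac54r_R$, and so $R\in B(x,r(x))$. The nuclei whose balls contain $x$ thus have total charge at most $r(x)^{-3}$. By H\"older's inequality, for $p\geq1$ and functions $g_R\geq0$ supported in $\mathcal B_R$,
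\begin{equation}\label{eq:overlap}
\int\Big(\sum z_Rg_R\Big)^p\leq C\sum z_Rr_R^{-3(p-1)}\int g_R^p .
\end{equation}
The choices $(g_R,p)=(U_R,5/2)$ and $(\widetilde\phi_R,5/3)$ give~\eqref{eq:U} and the bound on $\int\widetilde b^{5/3}$. By Cauchy--Schwarz, $|\nabla\widetilde b^{1/2}|^2\leq\sum z_R|\nabla\widetilde\phi_R^{1/2}|^2$. The integral of the right side is at most $C_\epsilon\sum z_Rr_R^{-2}\leq C_\epsilon\Lambda$. Also $\int\widetilde b\leq\Lambda$.

Finally, $\widetilde\phi_R-\phi_R$ has integral zero and is bounded by $C_\epsilon r_R^{-3}$. The $L^1$ Poincar\'e inequality in $\mathcal B_R$ gives, for any test function $u$,
\[
\Big|\int u\sum z_R(\widetilde\phi_R-\phi_R)\Big|\leq C_\epsilon\int|\nabla u|\sum z_Rr_R^{-2}\1_{\mathcal B_R}\leq C_\epsilon\Lambda^{1/2}\|\nabla u\|_2 .
\]
The last step is~\eqref{eq:overlap} with $p=2$. This bounds the Coulomb term by duality.
\end{proof}

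Let $D$ be $\epsilon$-thick. For $R\in D\cap\partial_{1/4}D$ we choose $\widetilde\phi_R$ as in the lemma, with support in $D$. For the other nuclei of $D$ we take $\widetilde\phi_R=\phi_R$. Then $\widetilde b_D:=\sum_{R\in D}z_R\widetilde\phi_R$ belongs to $C_c^\infty(D)$. The difference $\widetilde b_D-b_D$ is supported in $\partial_{1/2}D$, and $\widetilde b_D=b_D=b$ on $D\setminus\partial_{1/2}D$.

\subsection*{Step 3. A priori bounds}

\begin{proposition}[The free energy is comparable to the local energy]\label{prop:apriori}
If $D$ is $\epsilon$-thick, then
\begin{equation}\label{eq:apriori}
|\cF(D)|+|\tF(D)|\leq C\Big(|D|+\sum_{R\in D}y_R\Big),\qquad C=C(\epsilon,T,\mu).
\end{equation}
For every bounded open set $D$, and with $c,C>0$ depending only on $\bar Z,T,\mu$,
\begin{equation}\label{eq:coercive}
\cF(D)\geq c\sum_{R\,:\,B(R,1)\subset D}y_R-C|D+B_1| .
\end{equation}
\end{proposition}

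\begin{proof}
Lemma~\ref{lem:coer} and~\eqref{eq:U} bound $\tF(D)$ from below. The state of Lemma~\ref{lem:fluid} with density $\widetilde b_D$ bounds it from above, by~\eqref{eq:b}. This proves~\eqref{eq:apriori}.

For~\eqref{eq:coercive}, we delete the nuclei outside $D$. This changes neither $\cF(D)$ nor the $y_R$ with $B(R,1)\subset D$. We apply Step~2 to the resulting finite configuration, with $\sigma\leq1/4$ to be chosen, and put $\Lambda=\sum z_Rr_R^{-4}$. If $|x-R|\leq r(x)$, then $r(x)\geq\max(|x-R|,r_R/2)$. Hence, by~\eqref{eq:rprop},
\[
\int_{\{r<1\}}r^{-10}\leq\sum_Rz_R\int\frac{\1(|x-R|\leq r(x))}{r(x)^7}\,dx\leq C\Lambda .
\]
The compactly supported Lipschitz function $u=r^{-4}-1\geq0$ therefore satisfies $\int|\nabla u|^2+\int u^{5/2}\leq C\Lambda$. Moreover $\int ub\geq(4/5)^4\Lambda-Z(D)$. Writing $\int ub=\int u\rho+\int u(b-\rho)$ and using Young's inequality, we find for $0<t\leq1$
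\[
c_0\Big(\int\rho^{5/3}+\cC(\rho-b)\Big)\geq t\int ub-Ct^2\Lambda .
\]
For a small universal $t$, the right side is at least $2c_1\Lambda-Z(D)$, where $c_1>0$ does not depend on $\sigma$. By~\eqref{eq:U} we can now fix $\sigma$ so that $C_0\int U^{5/2}\leq c_1\Lambda$. Lemma~\ref{lem:coer} gives
\[
\cF(D)\geq c_1\Lambda+c_D-Z(D)-C|D| .
\]
We have $\cC(\phi_R,\phi_{R'})\leq C/r_R$ for all $R,R'$. This has two consequences:
\begin{gather*}
\sum z_R^2\cC(\phi_R)\leq C\bar Z\sum\frac{z_R}{r_R}\leq c_1\Lambda+CZ(D),\\
\sum y_R\leq C\Lambda+\sum_{R\neq R'}z_Rz_{R'}k_{RR'} .
\end{gather*}
Thus $\cF(D)\geq c\sum y_R-CZ(D)-C|D|$.

To absorb $Z(D)$, tile space by cubes of diameter $s<1$. A cube containing a nucleus with $r_R>s$ lies in $B(R,r_R)$, so its charge is at most $s^{-3}$. The nuclei with $r_R\leq s$ have total charge at most $s^4\Lambda$. Hence $Z(D)\leq s^4\sum y_R+Cs^{-6}|D+B_1|$, and we take $s$ small.
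\end{proof}

\subsection*{Step 4. A penalized problem in a cube}
In Steps~4--6 we assume that $\bE Y<\infty$. By Lemma~\ref{lem:local}, the stationary function
\[
\fe(x):=1+\sum_{|R-x|<1}y_R+b(x)^{5/3}+|\nabla\sqrt b(x)|^2+U(x)^{5/2}
\]
has a finite mean. Also $\av b=Z_{\rm av}\in(0,\infty)$. From now on, $C$ may depend on $T,\mu,\epsilon$ and the law of the nuclei. It does not depend on $\omega$, on $D$, or on the parameters $\kappa,\lambda,L,K$ introduced below.

Let $0<\kappa\leq1/20$ and $Q^{(i)}=(-\frac12+i\kappa,\frac12-i\kappa)^3$. We fix smooth functions $\alpha,\chi,\zeta$ with values in $[0,1]$ such that
\begin{itemize}
\item $\alpha\not\equiv0$ is supported in $Q^{(1)}\setminus Q^{(2)}$;
\item $\chi$ is even, supported in $Q^{(3)}$, and equal to $1$ on $Q^{(4)}$;
\item $\zeta$ is supported in $Q^{(4)}$, and equal to $1$ near $\overline{Q^{(5)}}$;
\item $\sqrt\alpha$, $\sqrt{1-\chi^2}$ and $\sqrt{1-\zeta^2}$ are smooth.
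\end{itemize}
Put $\theta=\chi^2$ and $\psi=\chi\sqrt{1-\zeta^2}$. For $L>0$ and $v\in\R^3$ we write $\chi_v=\chi((\cdot-v)/L)$, and likewise for the other functions. We always take $L\geq8$ so large that all the rescaled functions, including the three square roots, have gradient at most $1$. Let
\[
Q_v=v+LQ^{(0)},\qquad Q'_v=v+L\overline{Q^{(5)}},\qquad\text{so that}\quad|Q_v\setminus Q'_v|\leq30\kappa L^3 .
\]

Fix a smooth radial probability density $\beta$ supported in $B_{\kappa/2}$, and let $\beta_L=L^{-3}\beta(\cdot/L)$. The penalty of a charge distribution $g$ is
\[
P(g):=L^2\|g*\beta_L\|_2^2 .
\]
For $\lambda\geq1$ and an admissible state $\Gamma$, we define
\begin{multline}\label{eq:G}
\cG_v(\Gamma;b,U):=\Kin(\Gamma_{\chi_v})-\int(U+\mu)\theta_v\rho+I(\Gamma_{\chi_v},\theta_vb)-TS(\Gamma_{\zeta_v})\\
+T\Kin(\Gamma_{\psi_v})+\lambda P\big(\theta_v(\rho-b)\big)
\end{multline}
and
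\[
G_L(\omega,v):=\inf_{\Gamma\text{ admissible}}\cG_v(\Gamma;b,U).
\]
After a translation by $v$, this is an infimum of continuous functions of $(b,U)\in L^{5/3}(Q_0)\times L^{5/2}(Q_0)$. Hence $G_L$ is measurable, and it is stationary in $v$.

We apply Lemma~\ref{lem:coer} to $\Gamma_{\chi_v}$, noting that $\zeta\chi=\zeta$. This gives
\begin{equation}\label{eq:Glower}
\cG_v(\Gamma;b,U)\geq c_0\cM(\Gamma_{\chi_v},\theta_vb)+\lambda P\big(\theta_v(\rho-b)\big)-C\int_{Q_v}\fe .
\end{equation}
The same bound holds for $(b_D,U_D)$, since $U_D\leq U$. Testing with the state of Lemma~\ref{lem:fluid} of density $b_{Q_v+B_1}$, which equals $b$ on $Q_v$, we also obtain
\begin{equation}\label{eq:Gbound}
|G_L(v)|\leq C\int_{Q_v}\fe .
\end{equation}
The constants in~\eqref{eq:Glower} and~\eqref{eq:Gbound} depend only on $T$ and $\mu$.

We call $v$ \emph{interior} to $D$ if ${\rm d}(Q_v,\R^3\setminus D)>1$. In this case $\widetilde b_D=b_D=b$ and $U_D=U$ on $Q_v$. If $v$ is not interior and $Q_v$ meets $D+B_1$, then $Q_v\subset\partial_{2L}D$. The integral of $L^{-3}\int_{Q_v}\fe$ over all such $v$ is therefore at most $\int_{\partial_{2L}D}\fe$.

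\subsection*{Step 5. Upper bound}
We call $v$ \emph{good} if
\[
\int_{Q_v}\fe\leq2\av\fe L^3\qquad\text{and}\qquad\int\alpha_vb\geq\frac{\av b}2\int\alpha_v ,
\]
and \emph{bad} otherwise. The errors will be measured by the stationary function
\[
\cR_L(v):=\frac1{L^3}\Big(1+\int_{Q_v\setminus Q'_v}\fe+\1(v\text{ is bad})\int_{Q_v}\fe\Big).
\]
As $L\to\infty$, we have $L^{-3}\int_{Q_v}\fe\to\av\fe$ and $L^{-3}\int\alpha_vb\to\av b\int\alpha$ in $L^1(\Omega\times W)$. This follows from Lemma~\ref{lem:erg}, after approximating $\alpha$ uniformly by step functions. The last term of $\cR_L$ thus has a mean which tends to zero, and
\begin{equation}\label{eq:R}
\av{\cR_L}\leq31\av\fe\kappa\qquad\text{for large }L .
\end{equation}

\begin{proposition}[Gluing]\label{prop:upper}
For every $\kappa$ there are deterministic constants $\lambda\geq1$ and $L_*$, independent of $\epsilon$, with the following property. For $L\geq L_*$ and every $\epsilon$-thick set $D$, there is a state $\Gamma$, admissible in $D$, such that $\int\rho=Z(D)$ and
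\begin{equation}\label{eq:upper}
\cE_D(\Gamma)\leq\int_D\frac{G_L(v)}{L^3}\,dv+C\int_D\cR_L+C\int_{\partial_{2L}D}\fe .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C_\kappa$ depends only on $\kappa$, $\av\fe$ and $\av b$. Fix $u\in[0,L)^3$, and let $J$ be the set of good interior points of $u+L\Z^3$. Unless otherwise stated, sums over $v$ run over $J$. For $v\in J$, choose an admissible state $\Gamma_v$ with $\cG_v(\Gamma_v;b,U)\leq G_L(v)+1$, and put $q_v=\theta_v(\rho_v-b)$. By~\eqref{eq:Glower} and~\eqref{eq:Gbound},
\begin{equation}\label{eq:goodbound}
\cM\big((\Gamma_v)_{\chi_v},\theta_vb\big)+P(q_v)\leq CL^3 .
\end{equation}

\smallskip\noindent\emph{$(i)$ Making each cube neutral.} Define
\[
t_v=\frac{\int q_v}{\int\alpha_vb},\qquad s_v=t_v\alpha_vb,\qquad n_v=q_v-s_v ,
\]
so that $\int n_v=0$. Since $q_v*\beta_L$ is supported in $Q_v$, we have $(\int q_v)^2\leq LP(q_v)$. As $v$ is good, it follows that $t_v^2\leq C_\kappa L^{-5}P(q_v)$. In particular $|t_v|\leq1/2$ for $L\geq L_*$, by~\eqref{eq:goodbound}. Moreover,
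\[
\cC(\alpha_vb)\leq C\|b\|^2_{L^{6/5}(Q_v)}\leq CL^{7/5}\Big(\int_{Q_v}b^{5/3}\Big)^{6/5}\leq CL^5
\]
and $P(s_v)\leq L^2\|\beta_L\|_2^2\|s_v\|_1^2\leq C_\kappa L^{-1}(\int q_v)^2$. We conclude that
\begin{equation}\label{eq:correction}
\cC(s_v)+P(s_v)+P(n_v)\leq C_\kappa P(q_v).
\end{equation}

\smallskip\noindent\emph{$(ii)$ The trial state.} Let $\Gamma_*$ be the state of Lemma~\ref{lem:fluid} with density
\begin{equation}\label{eq:rhostar}
\rho_*=\Big(1-\sum_vt_v\alpha_v\Big)\widetilde b_D ,
\end{equation}
and let $\chi_*=(1-\sum_v\chi_v^2)^{1/2}$. Below, $i$ and $j$ run over $J\cup\{*\}$. The product $\bigotimes_i\Gamma_i$ is a state on the Fock space over $\bigoplus_iL^2(\R^3)$. The map $B\big((g_i)_i\big)=\sum_i\chi_ig_i$ satisfies $BB^*=1$, so we may define
\[
\Gamma:=\Big(\bigotimes_i\Gamma_i\Big)_B .
\]
This fermionic beam splitter superposes overlapping states while respecting the Pauli principle. Put $\gamma'_i=\chi_i\gamma_i\chi_i$. Since each $\Gamma_i$ commutes with its own particle number, we have $\gamma=\sum_i\gamma_i'$ and
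\begin{multline}\label{eq:pair}
(\rho^{(2)}-\rho\otimes\rho)(x,y)=\sum_i\chi_i(x)^2\chi_i(y)^2(\rho_i^{(2)}-\rho_i\otimes\rho_i)(x,y)\\
-\sum_{i\neq j}\gamma'_i(x,y)\gamma'_j(y,x).
\end{multline}
Because $\chi_*=1$ on the support of each $\alpha_v$, the density is
\[
\rho=\widetilde b_D+\sum_vn_v .
\]
It has compact support in $D$, and its integral is $Z(D)$. The estimates below show that the kinetic energy and the repulsion are finite, so $\Gamma$ is admissible in $D$.

\smallskip\noindent\emph{$(iii)$ The Coulomb energy.} We have $\iint\gamma'_i(x,y)\gamma'_j(y,x)|x-y|^{-1}\geq0$, as one sees by expanding both operators in eigenfunctions. The term $i=*$ in the first sum of~\eqref{eq:pair} is nonpositive. Hence
\begin{equation}\label{eq:Itrial}
I(\Gamma,b_D)\leq\sum_v\Big(I\big((\Gamma_v)_{\chi_v},\theta_vb\big)-\frac12\cC(q_v)\Big)+\frac12\cC(\rho-b_D).
\end{equation}
Write $\bar g=g*\beta_L$ and $n_\partial=\widetilde b_D-b_D$. The functions $\bar n_v$ are supported in the disjoint cubes $Q_v$, and $n_\partial$ is supported outside them. By Newton's theorem, replacing $n_v$ by $\bar n_v$ does not change the cross terms in $\cC(\sum_vn_v+n_\partial)$. Therefore
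\[
\cC(\rho-b_D)\leq\sum_v\cC(n_v)+2\,\cC\Big(\sum_v\bar n_v\Big)+2\,\cC(n_\partial).
\]
Since $\int\bar n_v=0$, the Poincar\'e inequality gives $|\int\bar n_vg|\leq CP(n_v)^{1/2}\|\nabla g\|_{L^2(Q_v)}$. By duality, $\cC(\sum_v\bar n_v)\leq C\sum_vP(n_v)$.

Next, the supports of $q_v$ and $s_v$ are at distance at least $\kappa L$, so that $\cC(q_v,s_v)=\cC(\bar q_v,\bar s_v)$. Any $g$ supported in $Q_v$ has $\cC(g)\leq CL^2\|g\|_2^2$. Thus
\[
\cC(n_v)-\cC(q_v)\leq\cC(s_v)+CP(q_v)+CP(s_v).
\]
Finally, $\cC(n_\partial)\leq C\int_{\partial_2D}\fe$ by~\eqref{eq:b}. In view of~\eqref{eq:correction}, we have proved that
\begin{equation}\label{eq:Ifinal}
I(\Gamma,b_D)\leq\sum_v\Big(I\big((\Gamma_v)_{\chi_v},\theta_vb\big)+C_\kappa P(q_v)\Big)+C\int_{\partial_2D}\fe .
\end{equation}
The constant $C_\kappa$ here depends on neither $\lambda$ nor $L$. We choose $\lambda=\max(1,C_\kappa)$.

\smallskip\noindent\emph{$(iv)$ The other terms.} Let $O=D\setminus\bigcup_vQ'_v$, which contains $D\cap\supp\chi_*$. By Lemma~\ref{lem:fluid}, the bound $|t_v|\leq1/2$, and~\eqref{eq:b} near $\partial D$,
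\begin{equation}\label{eq:kinstar}
\tr(-\Delta)\gamma'_*+\int\chi_*^2\rho_*\leq C\int_O\fe+C\int_{\partial_2D}\fe .
\end{equation}
The term $-\int U_D\chi_*^2\rho_*$ is nonpositive, and we drop it.

For the entropy, put $\zeta_*=(1-\sum_v\zeta_v^2)^{1/2}$. On the support of $\zeta_v$ we have $\chi_v=1$, and the other $\chi_i$ vanish. The localization of $\Gamma$ by $g\mapsto(\zeta_vg)_{v\in J}$ is therefore $\bigotimes_v(\Gamma_v)_{\zeta_v}$. The complementary state $\Gamma_{\zeta_*}$ lives in $O$, and its one-body density matrix is $\sum_v\psi_v\gamma_v\psi_v+\gamma'_*$. By~\eqref{eq:AL} and~\eqref{eq:LT},
\begin{equation}\label{eq:Strial}
S(\Gamma)\geq\sum_v\Big(S\big((\Gamma_v)_{\zeta_v}\big)-\Kin\big((\Gamma_v)_{\psi_v}\big)\Big)-\tr(-\Delta)\gamma_*'-|O| .
\end{equation}
Combining~\eqref{eq:Ifinal}, \eqref{eq:kinstar} and~\eqref{eq:Strial} gives
\[
\cE_D(\Gamma)\leq\sum_v\big(G_L(v)+1\big)+C\int_O\fe+C\int_{\partial_2D}\fe .
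\]
Up to a null set, $O$ is covered by the sets $Q_v\setminus Q'_v$ with $v\in J$, the bad interior cubes, and $\partial_{2L}D$. Using~\eqref{eq:Gbound} for the bad cubes, we obtain
\[
\cE_D(\Gamma)\leq\sum_{\substack{v\in u+L\Z^3\\v\text{ interior}}}\big(G_L(v)+CL^3\cR_L(v)\big)+C\int_{\partial_{2L}D}\fe .
\]
We choose $u$ so that the right side does not exceed its average over $[0,L)^3$. The average of the sum is $L^{-3}$ times an integral over the interior points $v$. By~\eqref{eq:Gbound}, extending this integral to $D$ costs at most $C\int_{\partial_{2L}D}\fe$.
\end{proof}

\subsection*{Step 6. Lower bound}
We keep $\lambda=\lambda(\kappa)$ from Proposition~\ref{prop:upper}. Let $h=\theta*\theta$. It is smooth, even and compactly supported, and $1-30\kappa\leq h(0)\leq\int\theta\leq1$.

\begin{lemma}[Sliding costs the energy of a single scale]\label{lem:sliding}
Let $A$ be large enough, depending only on $\kappa$ and $\lambda$. For every admissible $\Gamma$ and every bounded, compactly supported background $b'$,
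\begin{multline*}
\frac1{L^3}\int_{\R^3}\Big(I(\Gamma_{\chi_v},\theta_vb')+\lambda P\big(\theta_v(\rho-b')\big)\Big)dv\\
\leq h(0)I(\Gamma,b')+A\,I_{w_{1/L}-w_{2/L}}(\Gamma,b')+\frac AL\int\rho .
\end{multline*}
\end{lemma}

\begin{proof}
For a kernel $w$, write $w^L=L^{-1}w(\cdot/L)$. With $p=\beta*\beta$ we have $P=\cC_{p^L}$, so~\eqref{eq:pos} gives
\[
P\big(\theta_v(\rho-b')\big)\leq2I_{p^L}(\Gamma_{\chi_v},\theta_vb')+\frac{p(0)}L\int\theta_v\rho .
\]
Localization multiplies the integrands in~\eqref{eq:I} by $\theta_v(x)\theta_v(y)$, and
\[
L^{-3}\int\theta_v(x)\theta_v(y)\,dv=h\big((x-y)/L\big).
\]
The left side in the lemma is therefore at most $I_{k^L}(\Gamma,b')+\lambda p(0)L^{-1}\int\rho$, where $k=h/|x|+2\lambda hp$. Consider the continuous function
\[
d:=\frac{h(0)}{|x|}+A(w_1-w_2)-k=\frac{h(0)-h}{|x|}-2\lambda hp+A(w_1-w_2),
\]
which has $d(0)\leq A$.

The Fourier transform of $h/|x|$ is the convolution of $4\pi|\xi|^{-2}$ with an even Schwartz function of integral $h(0)$. It is bounded. It equals $4\pi h(0)|\xi|^{-2}+O(|\xi|^{-4})$ at infinity, since the first-order term of the Taylor expansion cancels by parity. The transform of $(h(0)-h)/|x|-2\lambda hp$ is consequently integrable, and bounded below by a constant multiple of $-(1+|\xi|^2)^{-2}$. On the other hand,
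\[
\widehat{w_1}(\xi)-\widehat{w_2}(\xi)=\frac{12\pi}{(1+|\xi|^2)(4+|\xi|^2)} .
\]
For large $A\geq2\lambda p(0)$ we thus have $0\leq\widehat d\in L^1$. Applying~\eqref{eq:pos} to $d^L$ proves the lemma.
\end{proof}

We fix such an $A$, also larger than $\int\big(|\nabla\chi|^2+|\nabla\psi|^2+|\nabla\sqrt{1-\zeta^2}|^2\big)$.

\begin{proposition}[Averaging over scales]\label{prop:lower}
Let $L_0\geq L_*$, $K\geq1$ and $L_i=2^iL_0$. For every $\epsilon$-thick set $D$,
\[
\tF(D)\geq\frac1K\sum_{i=1}^K\int_D\frac{G_{L_i}(v)}{L_i^3}\,dv-C\Big(\kappa+\frac AK+\frac A{L_0}\Big)\int_{D+B_1}\fe-C\int_{\partial_{2L_K}D}\fe .
\]
\end{proposition}

\begin{proof}
Put $\mathfrak E=\int_{D+B_1}\fe$. Take $\Gamma$ admissible in $D$ with $\cE_D(\Gamma)\leq\tF(D)+1$. By~\eqref{eq:apriori}, Lemma~\ref{lem:coer} and Young's inequality,
\begin{equation}\label{eq:size}
\cM(\Gamma,b_D)+\int(1+U_D)\rho+\int\rho^{4/3}\leq C\mathfrak E .
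\end{equation}
Fix $L\in\{L_1,\dots,L_K\}$. We integrate each term of $\cG_v(\Gamma;b_D,U_D)$ in $v$. First,
\[
\frac1{L^3}\int\Kin(\Gamma_{\chi_v})\,dv=\Kin(\Gamma)\int\chi^2+\frac1{L^2}\int|\nabla\chi|^2\int\rho .
\]
The same formula holds for $\psi$, and $\int\psi^2\leq30\kappa$. The potential term becomes $-\int\theta\int(U_D+\mu)\rho$. Lemma~\ref{lem:sliding} treats the Coulomb and penalty terms.

For the entropy, fix $u\in[0,L)^3$ and put $\zeta_*=(1-\sum_{v\in u+L\Z^3}\zeta_v^2)^{1/2}$. Subadditivity and~\eqref{eq:LT} give
\[
S(\Gamma)\leq\sum_{v\in u+L\Z^3}S(\Gamma_{\zeta_v})+\Kin(\Gamma_{\zeta_*})+\Big|D\setminus\bigcup_{v\in u+L\Z^3}Q'_v\Big| .
\]
Averaging over $u$, we find
\[
S(\Gamma)\leq\frac1{L^3}\int S(\Gamma_{\zeta_v})\,dv+30\kappa\big(\Kin(\Gamma)+|D|\big)+\frac A{L^2}\int\rho .
\]
Together with~\eqref{eq:size}, these estimates yield
\begin{equation}\label{eq:onescale}
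\frac1{L^3}\int\cG_v(\Gamma;b_D,U_D)\,dv\leq\cE_D(\Gamma)+A\,I_{w_{1/L}-w_{2/L}}(\Gamma,b_D)+C\Big(\kappa+\frac AL\Big)\mathfrak E .
\end{equation}
The integrand on the left is at least $G_L(v)$ when $v$ is interior. It vanishes when $Q_v$ does not meet $D+B_1$. For the remaining $v$ we use~\eqref{eq:Glower} and~\eqref{eq:Gbound}. The left side is thus at least $L^{-3}\int_DG_L-C\int_{\partial_{2L}D}\fe$.

We now average~\eqref{eq:onescale} over the $K$ scales. Since $2/L_i=1/L_{i-1}$, the Yukawa terms telescope:
\[
\sum_{i=1}^KI_{w_{1/L_i}-w_{2/L_i}}=I-I_{w_0-w_{1/L_K}}-I_{w_{1/L_0}}\leq I+\frac1{2L_K}\int\rho+C\int\rho^{4/3}\leq C\mathfrak E .
\]
Here we used~\eqref{eq:pos}, \eqref{eq:LO} and~\eqref{eq:size}. Letting $\cE_D(\Gamma)$ decrease to $\tF(D)$ finishes the proof.
\end{proof}

\subsection*{Step 7. Conclusion}
Assume first that $\bE Y<\infty$. For each $\kappa=1/j$, $j\geq20$, take $\lambda$ and $A$ as above. Then choose $K$ and $L_0\geq L_*$ so that $A/K+A/L_0\leq\kappa$ and~\eqref{eq:R} holds for $L\geq L_0$. These choices depend neither on $\omega$ nor on the domains. Put
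\[
f_\kappa=\frac1K\sum_{i=1}^K\frac{\av{G_{L_i}}}{L_i^3}.
\]
We average~\eqref{eq:upper} over $L_1,\dots,L_K$ and compare with Proposition~\ref{prop:lower}. By Lemma~\ref{lem:erg},
\begin{equation}\label{eq:sandwich}
\Big|\frac{\tF(D_n)}{|D_n|}-f_\kappa\Big|\leq C\kappa+o(1)\qquad(n\to\infty).
\end{equation}
The error tends to zero in $L^1(\Omega)$ for every regular sequence. Only countably many stationary functions are involved. Hence, on one event of probability one, the error tends to zero for all $\kappa$ and all centered regular sequences. By~\eqref{eq:sandwich}, $|f_\kappa-f_{\kappa'}|\leq C(\kappa+\kappa')$. So $f_\kappa$ has a finite limit $\widetilde f$ as $\kappa\to0$, and $\tF(D_n)/|D_n|\to\widetilde f$ in both senses.

To treat the constant in~\eqref{eq:var}, consider the stationary function
\[
\mathfrak c(x)=\frac1{2|B_1|}\sum_{|R-x|<1}\Big(\sum_{R'\neq R}z_Rz_{R'}k_{RR'}-z_R^2\,\cC(\phi_R)\Big).
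\]
We have $|\mathfrak c|\leq C\fe$. Since $k_{RR'}=0$ for $|R-R'|\geq1$,
\begin{equation}\label{eq:additive}
\Big|c_D-\int_D\mathfrak c\Big|+\Big|Z(D)-\int_Db\Big|\leq C\int_{\partial_2D}\fe .
\end{equation}
This proves~$(i)$, with the finite limit $f(T,\mu)=\widetilde f+\av{\mathfrak c}$, as well as convergence in $L^1$.

The states of Proposition~\ref{prop:upper} have mean particle number $Z(D)$. Using them at another chemical potential $\mu'$ gives $f(T,\mu')\leq f(T,\mu)-(\mu'-\mu)Z_{\rm av}$. Exchanging $\mu$ and $\mu'$ proves the formula in~$(ii)$.

Assume now that $\bE Y=\infty$. For each integer $k$, apply Lemma~\ref{lem:erg} to the stationary function equal to $\min(Y\circ\tau_j,k)$ on $W+j$. By~\eqref{eq:coercive},
\[
\frac{\cF(D_n)}{|D_n|}\geq\frac c{|W|}\,\bE\min(Y,k)-C+o(1),
\]
where $o(1)$ has the same meaning as in~\eqref{eq:sandwich}. Letting $k\to\infty$ proves~$(i)$ with $f=+\infty$, and completes~$(ii)$.

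Finally, let $Y\in L^q$. By~\eqref{eq:apriori} and Jensen's inequality, $|\cF(D_n)/|D_n||^q$ is at most a constant times the average of $(1+Y\circ\tau_j)^q$ over the cells meeting $D_n$. These averages are uniformly integrable, so convergence in probability implies convergence in $L^q$. Conversely, for large $n$ the set $D_n$ contains some $W+j+B_1$. Then~\eqref{eq:coercive} gives $cY\circ\tau_j\leq\cF(D_n)+C|D_n+B_1|$, so $\cF(D_n)\in L^q$ forces $Y\in L^q$. This proves~$(iii)$.\qed

\section{Proof of Corollary~\ref{cor:can}}\label{sec:can}

We take $\mu=0$. The inequality $\cF_T(\omega,D,N)\geq\cF_{T,0}(\omega,D)$ gives the lower bound, and settles the case $\bE Y=\infty$. Let $\bE Y<\infty$. We shall build a state with slightly too many electrons, select one particle number, and remove the excess.

Fix $\omega$ in the event of Step~7, and fix $\kappa$. Write $D=D_n$ and $V=|D_n|$. The symbols $O$ and $o$ refer to $n\to\infty$ at fixed $\kappa$. By~\eqref{eq:additive}, $Z(D)/V\to Z_{\rm av}>0$. By Step~7, for each $n$ there is $L\in\{L_1,\dots,L_K\}$ such that the right side of~\eqref{eq:upper} is at most $\tF(D)+C\kappa V+o(V)$. The corresponding trial state has $\cC(\rho-b_D)=O(V)$, by Lemma~\ref{lem:coer}.

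\smallskip\noindent\emph{Adding electrons.} Let $m=|N_n-Z(D)|+V^{3/5}=o(V^{2/3})$. Let $a$ be the sum of the $\alpha_v$ over all interior points of $u+L\Z^3$, good or bad. Its integral is of order $V$. We repeat the construction of Step~5 with $\rho_*+\eta a$ in place of~\eqref{eq:rhostar}, where $\eta\int a=2m$. Thus $\eta=o(V^{-1/3})$. The new state $\Gamma'$ has density $\rho+\eta a$ and mean particle number $Z(D)+2m$.

The bound~\eqref{eq:kinstar} remains valid with a larger $C$, because $\fe\geq1$ and
\[
|\nabla\sqrt{\rho_*+\eta a}|^2\leq|\nabla\sqrt{\rho_*}|^2+\eta|\nabla\sqrt a|^2 .
\]
The last term of~\eqref{eq:Itrial} changes by $o(V)$, by Cauchy--Schwarz and $\cC(\eta a)\leq C\eta^2V^{5/3}=o(V)$. The other estimates are unchanged, and so
\[
\cE_D(\Gamma')\leq\tF(D)+C\kappa V+o(V).
\]

\smallskip\noindent\emph{Selecting a particle number.} We integrate~\eqref{eq:pair} and use $\tr\gamma'_i\gamma'_j\geq0$. The variance of the particle number in $\Gamma'$ is then at most
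\[
Z(D)+2m+\sum_{v\in J}\iint\theta_v(x)\theta_v(y)\rho_v^{(2)}(x,y)\,dx\,dy .
\]
Each integral is at most $2\sqrt3L\big(I((\Gamma_v)_{\chi_v},\theta_vb)+\cC(\theta_v\rho_v,\theta_vb)\big)$. By~\eqref{eq:goodbound} and the goodness of $v$, this is bounded uniformly in $v$ and $n$. The variance is therefore $O(V)$. By Chebyshev's inequality, for large $n$ the particle number lies in
\[
[Z(D)+m,Z(D)+3m]\subset[N_n,N_n+4m]
\]
with probability at least $1/2$.

Decompose $\Gamma'=\sum_Np_N\Gamma_N$ into $N$-particle states. A law on the nonnegative integers with mean $O(V)$ has entropy $O(\log V)$. Hence
\[
\sum_Np_N\big(\cE_D(\Gamma_N)-\tF(D)\big)=\cE_D(\Gamma')-\tF(D)-T\sum_Np_N\log p_N\leq C\kappa V+o(V).
\]
All the terms on the left are nonnegative. So some $N\in[N_n,N_n+4m]$ satisfies $\cE_D(\Gamma_N)\leq\tF(D)+C\kappa V+o(V)$. Lemma~\ref{lem:coer} gives $\cM(\Gamma_N,b_D)=O(V)$.

\smallskip\noindent\emph{Removing the excess.} Let $k=N-N_n$ and $t=k/N=o(V^{-1/3})$. Tracing $k$ variables out of $\Gamma_N$ gives an $N_n$-particle state $\Gamma''$. Its one-body density matrix is $(1-t)\gamma_N$, so the one-body terms change by $o(V)$. Its pair density is at most $(1-t)^2\rho_N^{(2)}$. Therefore
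\[
I(\Gamma'',b_D)\leq(1-t)^2\Big(I(\Gamma_N,b_D)-\frac12\cC(\rho_N-b_D)\Big)+\frac12\cC\big((1-t)(\rho_N-b_D)-tb_D\big).
\]
Since $\cC(b_D)\leq C\|b_D\|_{6/5}^2=O(V^{5/3})$, the right side equals $I(\Gamma_N,b_D)+o(V)$.

The Araki--Lieb inequality and subadditivity in $L^2(D)^{\otimes N}$ give $S(\Gamma'')\geq S(\Gamma_N)-kS(\gamma_N/N)$. The one-particle entropy satisfies
\[
S(\gamma_N/N)\leq\frac{\Kin(\Gamma_N)}N+\log\tr e^{\Delta_D}=O(\log V).
\]
Thus $\cE_D(\Gamma'')\leq\cE_D(\Gamma_N)+o(V)$. By the canonical variational principle,
\[
\cF_T(\omega,D,N_n)\leq c_D+\cE_D(\Gamma'')\leq\cF_{T,0}(\omega,D)+C\kappa V+o(V).
\]
We divide by $V$, let $n\to\infty$, and then let $\kappa\to0$.\qed

\begin{remark}[Unbounded charges]
In Sections~\ref{sec:proof} and~\ref{sec:can}, the bound $z_R\leq\bar Z$ is used only for~\eqref{eq:coercive}. When $\bE Y<\infty$, the convergence statements of Theorem~\ref{thm:main} and Corollary~\ref{cor:can} therefore hold for arbitrary positive charges.
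\end{remark}

\end{document}
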